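\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,enumerate,dsfont,hyperref}

\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\NN}{\mathds{N}}
\newcommand{\RR}{\mathds{R}}
\newcommand{\ZZ}{\mathds{Z}}
\newcommand{\One}{\mathds{1}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\sess}{\sigma_{ess}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Compactness by counting dimensions]
{Compactness of Schr\"odinger semigroups\\ by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lenz, Stollmann and Wingert bounded the essential spectrum of $H_0+V$ from
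below under the assumption that a sublevel set of $V_+$ is relatively compact
in the operator sense. We prove their theorem, with the same hypotheses and
the same constant, directly from the definitions: a compact operator is
bounded below on a spectral subspace, so that subspace has finite dimension.

We also give a short analytic proof of their second main result, on measure
perturbations of Dirichlet forms. There a single truncation replaces the
decomposition principle for the essential spectrum.
\end{abstract}

\maketitle

\section*{Introduction}

Since the work of Friedrichs \cite{F} it has been known that a potential
growing at infinity makes the spectrum of $-\Delta+V$ discrete. Much less than
growth is needed. Molchanov \cite{M} and Maz'ya and Shubin \cite{MS} found
necessary and sufficient conditions, and Wang and Wu \cite{WW}, Simon
\cite{Si} and Georgescu \cite{G} gave convenient sufficient ones in terms of
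sublevel sets. The main theorem of Lenz, Stollmann and Wingert
\cite[Theorem 2.1]{LSW} is a sublevel set criterion for an arbitrary
semibounded operator on an arbitrary measure space. Their second main result
\cite[Theorem 3.1]{LSW} characterizes compactness for Dirichlet forms
perturbed by measures. The purpose of this note is to simplify both proofs.
The two results appear below as Theorems \ref{thm:main} and \ref{thm:measure}.

The original proof of the first theorem is already short. It tests the
operator on a Weyl sequence, after upgrading the hypothesis from spectral
projections to the whole form domain by a chain of equivalences
\cite[Proposition 1.2, Theorem 1.3]{LSW}. A second route, indicated in
\cite{LSW}, invokes the stability of the essential spectrum under relatively
compact perturbations. Simon's treatment of special cases uses the Trotter
formula and antisymmetric tensor powers. None of these tools is needed. The
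operator that is assumed to be compact is bounded below on the very spectral
subspace we want to control, and this takes one line to check. The proof
involves no approximation and no passage to a limit.

The lower bound in question is an instance of the low energy uncertainty
principle of Boutet de Monvel, Lenz and Stollmann \cite[Theorem 1.1]{BLS},
which was devised for Wegner estimates; see \cite{BST} for recent
developments. The negative part of the potential is handled by the comparison
behind the min-max principle. Thus the ingredients are known, and our
contribution is the observation that they suffice. We prove both where they
are used.

The saving is larger for the second theorem. Its proof in \cite{LSW} quotes
the decomposition principle from \cite{St}, by which a Dirichlet condition on
a compact set does not change the essential spectrum. The later versions of
that principle and the resulting Persson theorems \cite{LS,BGS} rest on the
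associated Markov process, the Feynman--Kac formula and Weyl's theorem. From
\cite{LS} we take the idea that the equilibrium potential controls the effect
of the Dirichlet condition. We then simply subtract a multiple of that
potential and take the positive part.

Section \ref{sec:dim} fixes notation, and Section \ref{sec:pot} proves the
main theorem. Measures are treated in Section \ref{sec:meas}. In Section
\ref{sec:eucl} we check that the Euclidean application of \cite{LSW} does not
need the omitted machinery either.

\section{Spectral subspaces and their dimension}\label{sec:dim}

Let $A$ be selfadjoint and bounded below in a closed subspace of a Hilbert
space $\calH$, with form $a$ and form domain $Q(A)$. Put
\[
 P_A(\lambda)=\One_{(-\infty,\lambda]}(A),\qquad
 L_A(\lambda)=\operatorname{ran}P_A(\lambda),\qquad
 N_A(\lambda)=\dim L_A(\lambda).
\]
By the spectral theorem, $L_A(\lambda)\subset Q(A)$ and
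\begin{align}
 a[u]&\le\lambda\|u\|^2 &&\text{if } u\in L_A(\lambda),\label{eq:low}\\
 a[u]&>\lambda\|u\|^2 &&\text{if } 0\ne u\in Q(A),\ P_A(\lambda)u=0,
 \label{eq:high}\\
 a[u]&\ge\lambda\|u-P_A(\lambda)u\|^2 &&\text{if } u\in Q(A),\ A\ge0.
 \label{eq:tail}
\end{align}
A point lies in $\sess(A)$ when all its neighbourhoods have spectral
projections of infinite rank. So $\sess(A)\subset[c,\infty)$ means that
$N_A(\lambda)<\infty$ for all $\lambda<c$.

We call an operator $T$ \emph{bounded below on} a subspace $L$ if
$\|Tu\|\ge\delta\|u\|$ for some $\delta>0$ and all $u\in L$. Such a $T$ maps
orthonormal vectors of $L$ to points at mutual distance at least $\delta$.
Therefore:
\begin{equation}\label{eq:riesz}\tag{$\star$}
 \text{if a compact operator is bounded below on $L$, then }\dim L<\infty.
\end{equation}
For example, $e^{-tA}$ with $t>0$ is bounded below on $L_A(\lambda)$ and has
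norm at most $e^{-t\lambda}$ on the complement. Hence it is compact if and
only if all $N_A(\lambda)$ are finite, that is, $\sess(A)=\emptyset$.

\begin{definition}[\cite{LSW}]
A bounded operator $B$ on $\calH$ is \emph{$A$-relatively compact} if
$B\One_I(A)$ is compact for all compact intervals $I$. As $A$ is semibounded,
this says that every $BP_A(\lambda)$ is compact.
\end{definition}

Negative perturbations are covered by the following standard comparison.

\begin{proposition}\label{prop:compare}
Let $H$ be another such operator, with form $h$. Suppose that
$Q(H)\subset Q(A)$ and $h[u]\ge(1-q)a[u]-C\|u\|^2$ on $Q(H)$, where $q<1$.
Then
\[ N_H\big((1-q)\lambda-C\big)\le N_A(\lambda)\qquad(\lambda\in\RR). \]
\end{proposition}

\begin{proof}
Every $u\in L_H((1-q)\lambda-C)$ satisfies $a[u]\le\lambda\|u\|^2$, by
\eqref{eq:low} for $H$. So by \eqref{eq:high}, $P_A(\lambda)$ maps this space
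injectively into $L_A(\lambda)$.
\end{proof}

\section{Perturbation by potentials}\label{sec:pot}

Let $\calH=L^2(X,m)$ for any measure space, and let $H_0\ge\gamma$ be
selfadjoint with form $h_0$. For measurable $V_+:X\to[0,\infty]$ let
$A=H_0+V_+$ be the operator of the closed form
\[
 a[u]=h_0[u]+\int V_+|u|^2\rmd m,\qquad
 Q(A)=\{u\in Q(H_0)\mid a[u]<\infty\}.
\]
It acts in the closure of $Q(A)$, which may be smaller than $\calH$. Let
$V_-:X\to[0,\infty)$ be measurable and form small with respect to $A$: for
some $q<1$ and $C_q\in\RR$,
\[ \int V_-|u|^2\rmd m\le q\,a[u]+C_q\|u\|^2\qquad(u\in Q(A)). \]
Then $H=H_0+V_+-V_-$ is the operator of the form
$h[u]=a[u]-\int V_-|u|^2\rmd m$ on $Q(H)=Q(A)$. Proposition
\ref{prop:compare} applies to it with $C=C_q$.

\begin{theorem}[{\cite[Theorem 2.1]{LSW}}]\label{thm:main}
If $s\in\RR$ and $\One_{\{V_+<s\}}$ is $(H_0+V_+)$-relatively compact, then
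\[ \sess(H)\subset[(1-q)(\gamma+s)-C_q,\infty). \]
If $\One_{\{V_+\le n\}}$ is $(H_0+V_+)$-relatively compact for every
$n\in\NN$, then $\sess(H)=\emptyset$; equivalently, $e^{-tH}$ is compact for
every $t>0$.
\end{theorem}

\begin{proof}
Let $E=\{V_+<s\}$ and $\lambda<\gamma+s$. Since $V_+\ge s-s\One_E$, every
$u\in L_A(\lambda)$ satisfies
\begin{equation}\label{eq:key}
 \lambda\|u\|^2\ \ge\ a[u]\ \ge\
 (\gamma+s)\|u\|^2-s\,\|\One_EP_A(\lambda)u\|^2 .
\end{equation}
Thus the compact operator $\One_EP_A(\lambda)$ is bounded below on
$L_A(\lambda)$, and $N_A(\lambda)<\infty$ by \eqref{eq:riesz}. (For $s\le0$,
\eqref{eq:key} gives $L_A(\lambda)=\{0\}$.) By Proposition
\ref{prop:compare}, $N_H((1-q)\lambda-C_q)$ is finite for every
$\lambda<\gamma+s$, which is the first assertion. The second follows by
taking $s=n$ and $E=\{V_+\le n\}$ in the same argument, for each $n$.
\end{proof}

\begin{remark}
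The hypothesis was used only at the energy under consideration. For each
single $\lambda<\gamma+s$ we have shown that $N_A(\lambda)$ is finite if
$\One_EP_A(\lambda)$ is compact, and the converse is trivial. Summing
\eqref{eq:key} over an orthonormal basis also gives, for $s>0$, a bound in
terms of the Hilbert--Schmidt norm:
\[
 N_H\big((1-q)\lambda-C_q\big)\le
 \frac{s}{\gamma+s-\lambda}\,\|\One_EP_A(\lambda)\|_{HS}^2 .
\]
\end{remark}

In applications one usually knows relative compactness with respect to $H_0$.
The same reasoning covers this case directly.

\begin{proposition}\label{prop:free}
If $\One_{\{V_+\le n\}}$ is $H_0$-relatively compact for every $n\in\NN$, then
$\sess(H)=\emptyset$.
\end{proposition}

\begin{proof}
After adding a constant, $H_0\ge0$. Let $n\ge1$, $E=\{V_+\le n\}$ and
$P=P_{H_0}(n)$. For $u\in L_A(n/4)$, \eqref{eq:tail} and \eqref{eq:low} give
\[
 \|u-\One_EPu\|^2=\|\One_{X\setminus E}u\|^2+\|\One_E(u-Pu)\|^2
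 \le\tfrac1n\,a[u]\le\tfrac14\|u\|^2 .
\]
So $\One_EP$ is bounded below on $L_A(n/4)$. Apply \eqref{eq:riesz} and
Proposition \ref{prop:compare}.
\end{proof}

\section{Perturbation by measures}\label{sec:meas}

Now let $X$ be a locally compact, $\sigma$-compact metric space and $m$ a
Radon measure of full support. Let $H_0\ge0$ be the operator of a regular
Dirichlet form $(\calE,\calD)$, and write $\calE_1=\calE+(\cdot\mid\cdot)$.
All forms below are real, so we work with real functions. We use two basic
facts from \cite[Sections 1.4 and 2.1]{FOT}; ``q.e.'' means outside a set of
capacity zero, and such sets are $m$-null.
\begin{enumerate}[(a)]
\item If $u\in\calD$ and $F:\RR\to\RR$ is $1$-Lipschitz with $F(0)=0$, then
 $F\circ u\in\calD$ and $\calE[F\circ u]\le\calE[u]$.
\item Each $u\in\calD$ has a quasi-continuous version $\tilde u$. An
 inequality between quasi-continuous functions that holds a.e.\ on an open set
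 holds q.e.\ there.
\end{enumerate}

Let $\mu^\pm$ be Borel measures with values in $[0,\infty]$ that vanish on
sets of capacity zero. Put $\mu^\pm[u]=\int\tilde u^2\rmd\mu^\pm$ and
$\mu[u]=\mu^+[u]-\mu^-[u]$. In this section $A$ is the operator of the closed
form $a=\calE+\mu^+$ on $Q(A)=\{u\in\calD\mid\mu^+[u]<\infty\}$. We assume
that $\mu^-$ is form small with respect to $A$, and $H=H_0+\mu$ is the
operator of $h=a-\mu^-$ on $Q(A)$. For compact $K$ set
\begin{align*}
 Q_K&=\{u\in Q(A)\mid \tilde u=0\text{ q.e.\ on }K\},\\
 Av^\lambda_{X\setminus K}(\mu)
 &=\inf\{\mu[u]\mid u\in Q_K,\ \|u\|=1,\ \calE[u]\le\lambda\},
\end{align*}
with $\inf\emptyset=\infty$. We assume throughout that the semigroup of $H_0$
is ultracontractive. It is enough that $e^{-tH_0}:L^2\to L^\infty$ be bounded
for one $t>0$.

\begin{theorem}[{\cite[Theorem 3.1]{LSW}}]\label{thm:measure}
Let $K_1\subset K_2\subset\dots$ be compact sets whose interiors cover $X$,
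and let $G_n=X\setminus K_n$. The following conditions are equivalent.
\begin{enumerate}[(i)]
\item $\sess(H)=\emptyset$.
\item If $f_n\in Q_{K_n}$ and $h[f_n]+\|f_n\|^2\le C$ for some $C\ge0$ and
 all $n$, then $\|f_n\|\to0$.
\item $Av^\lambda_{G_n}(\mu)\to\infty$ as $n\to\infty$, for every
 $\lambda>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
That the $K_n$ increase is tacit in \cite{LSW}. It enters only in
(i)$\Rightarrow$(ii), which without it fails for the harmonic oscillator if
every second $K_n$ is empty.
\end{remark}

The substance of the theorem is the following inequality of Persson type.

\begin{proposition}\label{prop:persson}
Let $K$ be compact and $0\le\lambda<\Lambda$. If $a[v]\ge\Lambda\|v\|^2$ for
all $v\in Q_K$, then $N_A(\lambda)<\infty$.
\end{proposition}

\begin{proof}
Put $\theta=\sqrt{(\lambda+1)/(\Lambda+1)}$ and choose $r>0$ with
$\delta:=1-\theta-\sqrt{\lambda/r}>0$. The projection $P=P_{H_0}(r)$ equals
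$e^{-tH_0}(e^{tH_0}P)$, so $\|Pf\|_\infty\le M\|f\|$ for some $M>0$ and all
$f\in L^2$.

Let $U\supset K$ be open and relatively compact. The closed convex set
$\{\varphi\in\calD\mid\varphi\ge\One_U\}$ is nonempty by regularity. Let $e_U$
be its element of least $\calE_1$-norm, the equilibrium potential. Adding a
nonnegative function does not lead out of the set, so $\calE_1[v,e_U]\ge0$
whenever $0\le v\in\calD$.

(1) \emph{Truncation.} For a unit vector $u\in L_A(\lambda)$ put
\[ w=|u|\wedge M,\qquad v=(w-Me_U)^+ . \]
Then $v\in\calD$, $0\le v\le|u|$, and $v=0$ a.e.\ on $U$. By (b),
$\mu^+[v]\le\mu^+[u]$ and $v\in Q_K$. For any $f\in\calD$, (a) gives
$4\calE_1[f^+,f^-]=\calE_1[|f|]-\calE_1[f]\le0$. Taking $f=w-Me_U$ we get
\[ \calE_1[v]\le\calE_1[v,w-Me_U]\le\calE_1[v,w]. \]
Hence $\calE_1[v]\le\calE_1[w]\le\calE_1[u]$ by Cauchy--Schwarz and (a), and
\[ (\Lambda+1)\|v\|^2\le a[v]+\|v\|^2\le a[u]+1\le\lambda+1 . \]
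This says $\|v\|\le\theta$.

(2) \emph{A lower bound on $L_A(\lambda)$.} The function $g=|u|\wedge|Pu|$
satisfies $g\le w$ and $|u|\le g+|u-Pu|$. Writing
$g=(g-Me_U)^++g\wedge Me_U$ we obtain
\[ |u|\le v+\big(|Pu|\wedge Me_U\big)+|u-Pu| . \]
By \eqref{eq:tail}, $\|u-Pu\|^2\le\calE[u]/r\le\lambda/r$. Taking norms gives
\begin{equation}\label{eq:lower}
 \big\||Pu|\wedge Me_U\big\|\ge\delta
 \qquad\text{for all unit vectors }u\in L_A(\lambda).
\end{equation}

(3) \emph{Finite dimension.} Suppose $(u_j)_{j\in\NN}$ is orthonormal in
$L_A(\lambda)$. Outside a single null set,
$|\sum_jc_jPu_j(x)|\le M(\sum_jc_j^2)^{1/2}$ for all finitely supported
rational sequences $(c_j)$. Thus $\sum_j|Pu_j(x)|^2\le M^2$, and $Pu_j\to0$
a.e. As $e_U\in L^2$, dominated convergence contradicts \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:measure}]
(i)$\Rightarrow$(ii): Fix $b\ge0$ with $H\ge-b$, and let $r>0$. Take an
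orthonormal basis $\phi_1,\dots,\phi_N$ of $L_H(r)$. As $f_n$ vanishes on
$K_n$, we have $\|P_H(r)f_n\|^2\le\varepsilon_n\|f_n\|^2$ with
$\varepsilon_n=\sum_j\|\One_{G_n}\phi_j\|^2\to0$. For large $n$ the spectral
theorem now gives
\[
 C\ge h[f_n]+\|f_n\|^2\ge\big(r+1-(r+b)\varepsilon_n\big)\|f_n\|^2
 \ge r\|f_n\|^2 .
\]
Since $r$ is arbitrary, $\|f_n\|\to0$.

(ii)$\Rightarrow$(iii): If (iii) fails, then for infinitely many $n$ there are
unit vectors $f_n\in Q_{K_n}$ with $\calE[f_n]$ and $\mu[f_n]$ bounded above
independently of $n$. With $f_n=0$ for the other $n$, this violates (ii).

(iii)$\Rightarrow$(i): Given $\lambda\ge0$, put $\Lambda=\lambda+1$ and choose
$n$ with $Av^\Lambda_{G_n}(\mu)>\Lambda$. A unit vector $v\in Q_{K_n}$ then has
$\calE[v]>\Lambda$ or $\mu^+[v]\ge\mu[v]>\Lambda$. In both cases
$a[v]>\Lambda$. So every $N_A(\lambda)$ is finite by Proposition
\ref{prop:persson}, and Proposition \ref{prop:compare} yields (i).
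\end{proof}

\begin{remark}
Two devices in the proof of Proposition \ref{prop:persson} are classical. The
energy estimate in step (1) is a standard property of excessive functions, see
\cite[Chapter 2]{FOT}. The bound on $\sum_j|Pu_j|^2$ in step (3) is the usual
proof that operators from $L^2$ to $L^\infty$ are locally Hilbert--Schmidt, a
fact also used in \cite{LSW,Si}.
\end{remark}

\section{The Euclidean case}\label{sec:eucl}

Let $H_0=-\Delta$ in $L^2(\RR^d)$, and let $C(k)$ be the unit cube with centre
$k$. Following \cite{LSW}, a measurable set $E$ is \emph{thin at infinity} if
$|E\cap C(k)|\to0$ as $|k|\to\infty$. We recover \cite[Theorem 4.2]{LSW}; see
also \cite[Proposition 1]{G}. The familiar convolution estimate for
band-limited functions takes the place of the Strichartz inequality used in
\cite{LSW}.

\begin{theorem}
Let $V_\pm$ be as in Section \ref{sec:pot}. If all the sets $\{V_+\le n\}$ are
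thin at infinity, then $\sess(-\Delta+V_+-V_-)=\emptyset$.
\end{theorem}

\begin{proof}
Let $E$ be thin at infinity and $P=P_{-\Delta}(r)$, $r>0$. By Proposition
\ref{prop:free} it suffices to show that $\One_EP$ is compact. Choose a
Schwartz function $\phi$ whose Fourier multiplier equals $1$ on
$\{|\xi|^2\le r\}$. Then $Pf=\phi*Pf$, so
$|Pf|^2\le\|\phi\|_1\,(|\phi|*|Pf|^2)$. Integration over a measurable set $F$
gives
\[
 \|\One_FP\|^2\le\|\phi\|_1\sup_y\int_F|\phi(x-y)|\rmd x
 \le c_\phi\sup_{k\in\ZZ^d}|F\cap C(k)| .
\]
For $F=E\setminus B_R(0)$ the right side tends to $0$ as $R\to\infty$. The
remaining part $\One_{E\cap B_R(0)}P$ is Hilbert--Schmidt, because $P$ is
convolution with an $L^2$ function.
\end{proof}

\end{document}
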